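\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremM}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{add}[theorem]{Addendum}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\phi}{\varphi}

\title[Blow-ups without local assumptions]{Blow-ups of partially hyperbolic dynamical systems without local assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed invariant submanifold of a partially hyperbolic diffeomorphism or flow. We prove that, after a modification of the dynamics near $N$, partial hyperbolicity survives the blow-up of $N$ whenever the stable and unstable bundles are tangent to $N$. This condition is also necessary if the rates and the dimensions of the bundles are to be kept. The result removes the local product form and the $C^1$ regularity of the splitting from a theorem of Gogolev and Rodriguez Hertz, and extends it from flows to diffeomorphisms. The main step is a slow-down which makes the dynamics exactly isometric in the directions normal to $N$. It can be done conservatively, and it allows many other surgeries. As an application we obtain volume preserving partially hyperbolic flows by gluing geodesic flows of different complex hyperbolic manifolds.
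\end{abstract}
\maketitle

\section{Introduction}

We study the blow-up surgery introduced by Gogolev~\cite{G} and developed by Gogolev and Rodriguez Hertz~\cite{GRH}. Manifolds, diffeomorphisms and flows are $C^\infty$, and a \emph{volume} is a smooth positive density.

A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\neq0$, a Riemannian metric and constants $0<\lambda<1<\mu$ such that
\begin{equation}\label{def_ph}
\|Df(v^s)\|<\lambda<\|Df(v^c)\|<\mu<\|Df(v^u)\|
\end{equation}
for all unit vectors $v^*\in E^*$. We call $(\lambda,\mu,\dim E^s,\dim E^u)$ the \emph{type} of $f$. A flow is partially hyperbolic if its time-one map is. These definitions are equivalent to those of~\cite{G,GRH}. A \emph{system} is a diffeomorphism or a flow. We use the same letter for a flow and its time-one map, and we say that two flows coincide on a set if their generators do.

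Let $N\subset M$ be a closed invariant submanifold of codimension $k$. We write $f_N$ for the restriction of $f$, $\nu=TM|_N/TN$ for the normal bundle, and $A\colon\nu\to\nu$ for the \emph{normal derivative} of $f$. We call $N$ an \emph{$su$-submanifold} if
$$
E^s(y)\oplus E^u(y)\subset T_yN\quad\text{for all }y\in N .
$$
The Anosov submanifolds of~\cite{G,GRH} are the special case in which $TN=E^s\oplus E^u$ (plus the flow direction, for flows).

The \emph{blow-up} $\pi\colon\hat M\to M$ replaces $N$ by the projective bundle $\mathbb P(\nu)$. Every system $g$ which preserves $N$ lifts to a unique system $\hat g$ on $\hat M$ with $\pi\circ\hat g=g\circ\pi$, see~\cite{AK}. In general $\hat f$ is not partially hyperbolic.

\begin{theoremM}
Let $f$ be a partially hyperbolic diffeomorphism or flow of $M$, and let $N\subset M$ be a closed invariant submanifold of codimension at least two. The following are equivalent.
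\begin{enumerate}
\item[(i)] $N$ is an $su$-submanifold.
\item[(ii)] For every neighborhood $U$ of $N$ there is a system $g$ which coincides with $f$ on $N$ and outside $U$, such that both $g\colon M\to M$ and $\hat g\colon\hat M\to\hat M$ are partially hyperbolic of the same type as $f$.
\end{enumerate}
In the case of diffeomorphisms, $\hat g$ can be chosen isotopic to $\hat f$.
\end{theoremM}

Both earlier results concern an Anosov submanifold at which the dynamics is \emph{locally fiberwise}. This means that a neighborhood of $N$ is smoothly identified with $\mathbb D^k\times N$ so that the system is the product of a hyperbolic linear system and $f_N$. In~\cite{G} it is shown that $\hat f$ itself is partially hyperbolic if, moreover, $E^s\oplus E^u$ is tangent to the $N$-fibers and the normal rates satisfy a domination inequality. (It is remarked there that $f_N$ could be partially hyperbolic instead of Anosov.) The Main Theorem of~\cite{GRH} dispenses with these two extra conditions by slowing down the linear saddle. It applies only to flows, and it requires the splitting to be $C^1$.

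The implication (i)$\Rightarrow$(ii) contains the Main Theorem of~\cite{GRH}. It needs no local form, no regularity of the splitting and no domination. The normal bundle may be non-trivial, the normal derivative may be non-constant and non-hyperbolic, $N$ need not be Anosov, and time may be discrete. The converse shows that the one remaining hypothesis cannot be weakened in~(ii).

\begin{add}\label{add}
Let $N$ be an $su$-submanifold. Assume that $f$ preserves a volume $m$ and that $f_N$ preserves a volume $m_N$. Then $g$ in (ii) can be chosen so that $g$ preserves $m$, and $\hat g$ preserves a volume on $\hat M$ which equals $m$ outside $\pi^{-1}(U)$.
\end{add}

A conservative blow-up theorem was asked for in~\cite[\S2.2]{G}. One was obtained in~\cite{GRH} for locally fiberwise flows with $C^1$ splitting whose volume is a product near $N$. In the locally fiberwise case our assumption on $f_N$ holds automatically (Remark~\ref{rem_vol}). So, if a local modification is allowed, the Addendum answers the question in the whole setting of~\cite{G}. The invariant volume on $\hat M$ is non-degenerate, so we can combine the Addendum with~\cite{ACW}.

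\begin{corollary}\label{cor_erg}
Under the assumptions of Addendum~\ref{add}, if $M$ is connected, then $\hat M$ supports a volume preserving partially hyperbolic $C^2$ diffeomorphism which is stably ergodic and Bernoulli.
\end{corollary}

The method is not tied to the real blow-up. Let $G\subset O(k)$ be a closed subgroup. A \emph{$G$-structure} on $\nu$ is a principal $G$-bundle $P\to N$ together with an isomorphism $\nu\simeq P\times_G\R^k$. A \emph{filling} is a compact $G$-manifold $B$ with a collar of $\partial B$ equivariantly identified with $\{x\in\R^k:\frac12<|x|\le1\}$. Let $M_B$ be obtained from $M$ by replacing a tubular neighborhood $P\times_G\mathbb D^k$ of $N$ with $P\times_GB$. The real, complex and quaternionic blow-ups are of this form. If $G$ is trivial, $B$ can be any compact manifold bounded by $S^{k-1}$.

\begin{theorem}\label{thm_fill}
Let $N$ be an $su$-submanifold for $f$, with a $G$-structure $P$ on $\nu$. If $f$ is a diffeomorphism, assume that $A$ is homotopic, through automorphisms of $\nu$ covering $f_N$, to an automorphism induced by an automorphism of $P$. If $f$ is a flow, no assumption is made. Then for every filling $B$ the manifold $M_B$ supports a partially hyperbolic system of the same type as $f$, which coincides with $f$ outside a prescribed neighborhood of $N$. Under the assumptions of Addendum~\ref{add} it can be chosen volume preserving.
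\end{theorem}

Now suppose that $N$ is embedded in two manifolds $M_0$, $M_1$ and that both normal bundles are identified with $\nu$. The \emph{connected sum} $M_0\#_NM_1$ is obtained by removing the open disk bundles and identifying the sphere bundles.

\begin{theorem}\label{thm_sum}
Let $N$ be an $su$-submanifold for partially hyperbolic systems $f_0$ on $M_0$ and $f_1$ on $M_1$ of the same type. Assume that $f_0|_N$ and $f_1|_N$ are joined by a smooth path $\psi_s$ of partially hyperbolic systems on $N$ of this type. For diffeomorphisms, assume also that $\psi_s$ is covered by a smooth path of automorphisms of $\nu$ joining the two normal derivatives. Then $M_0\#_NM_1$ supports a partially hyperbolic system of the same type, which coincides with $f_0$ and $f_1$ outside prescribed neighborhoods of $N$. It can be chosen volume preserving if $f_0$ and $f_1$ are, and if the $\psi_s$ preserve a smooth family of volumes.
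\end{theorem}

Complex blow-ups and connected sums appear in~\cite[\S3]{G} under the assumptions of that paper. There the two summands must have identical local forms. Here the restrictions to $N$ need not even be conjugate.

The application in~\cite{GRH} is the real blow-up of the geodesic flow of a complex hyperbolic manifold along the unit tangent bundle of a totally geodesic complex curve. We extend it in two directions.

\begin{corollary}\label{cor_geod}
Let $M$ be a closed complex (respectively, quaternionic) hyperbolic manifold, and let $N\subset M$ be a closed totally geodesic complex (respectively, quaternionic) submanifold with $0<\dim N<\dim M$. Then the real and complex blow-ups of $T^1M$ along $T^1N$ support volume preserving partially hyperbolic flows which coincide with the geodesic flow outside a prescribed neighborhood of $T^1N$. The same holds for every sufficiently $C^2$-close metric for which $N$ is still totally geodesic.
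\end{corollary}

\begin{corollary}\label{cor_curve}
Let $M_0$, $M_1$ be closed complex hyperbolic manifolds of complex dimension $n\ge2$, containing closed connected totally geodesic complex curves $N_0$, $N_1$ of the same genus. Then the normal bundles of $T^1N_i\subset T^1M_i$ are trivial, and the following manifolds support volume preserving partially hyperbolic flows:
\begin{enumerate}
\item the connected sum of $T^1M_0$ and $T^1M_1$ along $T^1N_0\simeq T^1N_1$;
\item the manifold obtained from $T^1M_0$ by replacing $\mathbb D^{4n-4}\times T^1N_0$ with $B\times T^1N_0$, for any compact manifold $B$ bounded by $S^{4n-5}$.
\end{enumerate}
\end{corollary}

The idea of slowing down the normal dynamics before blowing up is taken from~\cite{GRH}. Realizing a path of derivatives by a local modification is in the spirit of the Franks lemma~\cite{F}, its conservative version~\cite{BDP} and, in particular, Gourmelon's isotopic version~\cite{Gou}; those results concern finite orbits. Hyperbolicity is checked with quadratic forms, following Lewowicz~\cite{L}. Our modification is in general not $C^1$-small, and it creates invariant neighborhoods of $N$. In particular, we do not recover the $C^\infty$-smallness stated in~\cite{GRH} for their example.

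\section{The proof of the Main Theorem}\label{sec_main}

\subsection{Outline of the proof}
In~\cite{G,GRH} the main estimates are made on $\hat M$, where regularity of the splitting is used to extend it to the exceptional set. We make all estimates on $M$. We slow the normal dynamics down until it is an isometry, and after that the surgery needs no estimates.

A \emph{model} for $f$ at $N$ is a smooth Euclidean metric $h$ on $\nu$ together with a system $L$ of $h$-preserving vector bundle automorphisms of $\nu$ covering $f_N$. For diffeomorphisms we also require that $L$ be homotopic to $A$ through automorphisms covering $f_N$. Models exist for every $h$. For a diffeomorphism, take the isometric factor in the polar decomposition of $A$. For a flow, take parallel transport along the orbits of $f_N$ with respect to a metric connection.

Let $D\subset\nu$ be the closed unit disk bundle of $h$. By a \emph{tubular neighborhood} we mean an embedding $\iota\colon D\to M$ which is the identity on $N$ and induces on $\nu$ multiplication by a positive function.

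\begin{theorem}\label{thm_nf}
Let $N$ be an $su$-submanifold for $f$, let $(h,L)$ be a model, and let $U$ be a neighborhood of $N$. There are a tubular neighborhood $\iota\colon D\to U$ and a partially hyperbolic system $g$ of the same type as $f$ which coincides with $f$ outside $U$ and satisfies
$$
g\circ\iota=\iota\circ L .
$$
For diffeomorphisms, $g$ is isotopic to $f$ through diffeomorphisms preserving $N$.
\end{theorem}

To prove this, we join the germ of $f$ at $N$ to $L$ by a path of germs whose derivatives along $N$ are partially hyperbolic (\S\ref{sec_path}). We then let the parameter of the path vary very slowly with the logarithm of the distance to $N$ (\S\ref{sec_slow}). A quadratic form which certifies hyperbolicity is carried along with the parameter, so we never have to control how long orbits stay in the transition region. The Main Theorem is deduced in \S\ref{sec_fill} and \S\ref{sec_conv}.

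\subsection{Quadratic forms}
A \emph{cocycle} is a continuous automorphism $\cA$ of a Euclidean vector bundle $\cE$ covering a homeomorphism $T$ of a compact metric space $\Omega$. It is \emph{hyperbolic} if there is a continuous invariant splitting $\cE=\cE^-\oplus\cE^+$ of constant ranks such that $\cA|_{\cE^-}$ and $\cA^{-1}|_{\cE^+}$ are uniformly exponentially contracting. A \emph{Lyapunov form} for $\cA$ is a continuous field $Q$ of quadratic forms on $\cE$ with $Q(\cA w)>Q(w)$ for all $w\ne0$. The next lemma is classical, cf.~\cite{L}; we include the proof.

\begin{lemma}\label{lem_forms}
\begin{enumerate}
\item[(a)] $\cA$ is hyperbolic if and only if it has a non-degenerate Lyapunov form of constant signature. In this case every Lyapunov form is positive definite on $\cE^+$ and negative definite on $\cE^-$.
\item[(b)] If $\cA$ is hyperbolic on an invariant subbundle $\cE'$ and on $\cE/\cE'$, then $\cA$ is hyperbolic, and the ranks add up.
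\item[(c)] If $\Omega$ is a finite union of closed invariant sets over which $\cA$ is hyperbolic with the same ranks, then $\cA$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\cA$ is hyperbolic, then $\sum_{n\ge1}|\cA^{-n}w^+|^2-\sum_{n\ge0}|\cA^nw^-|^2$ is a Lyapunov form. Let $Q$ be any Lyapunov form. For $0\neq w\in\cE^+$ the sequence $Q(\cA^{-n}w)$ strictly decreases to $0$, so $Q(w)>0$. Likewise $Q$ is negative definite on $\cE^-$.

Conversely, let $Q$ be a non-degenerate Lyapunov form of signature $(p,q)$. Choose $c,C>0$ with $Q(\cA w)-Q(w)\ge c|w|^2$ and $|Q(w)|\le C|w|^2$. If $Q(w)\ge0$, then
$$
Q(\cA w)\ge c|w|^2\quad\text{and}\quad Q(\cA w)\ge(1+c/C)\,Q(w).
$$
In particular, the forward orbit of $w$ is unbounded unless $w=0$. Let $\cE^+_x$ be a limit point of the images under $\cA^n$ of positive $p$-dimensional subspaces over $T^{-n}x$. For $w\in\cE_x^+$ we have $Q(\cA^{-n}w)\ge0$ for all $n\geq 0$, and hence
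$$
c|\cA^{-n-1}w|^2\le Q(\cA^{-n}w)\le(1+c/C)^{-n}Q(w).
$$
The same argument for $\cA^{-1}$ and $-Q$ gives a $q$-dimensional space $\cE^-_x$ which is uniformly contracted by $\cA$. Non-zero vectors of $\cE^+_x$ have unbounded forward orbits, so $\cE_x=\cE^-_x\oplus\cE^+_x$, and $\cE_x^-$ is exactly the set of vectors with bounded forward orbit. Similarly, $\cE^+_x$ is the set of vectors with bounded backward orbit. So the splitting is invariant. It is continuous because the estimates are uniform.

(b) Choose a complement $\cE''\simeq\cE/\cE'$, and Lyapunov forms $Q'$, $Q''$ for the two diagonal blocks. For $Q=Q'\oplus bQ''$ we have
$$
Q(\cA w)-Q(w)\ge c|w'|^2-C|w'||w''|+(bc-C)|w''|^2
$$
with $c,C>0$ independent of $b$. This is positive definite for large $b$, and (a) applies.

(c) The splittings are characterized by boundedness of orbits, so they agree on the intersections of the closed sets. They therefore glue to a continuous splitting.
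\end{proof}

Fix $\lambda<1<\mu$. We call a cocycle $\cA$ partially hyperbolic if it satisfies~\eqref{def_ph} for some splitting and some metric, now allowing any of the three bundles to vanish. \emph{This holds if and only if $\lambda^{-1}\cA$ and $\mu^{-1}\cA$ are both hyperbolic.} One direction is clear. For the other, the two hyperbolic splittings are $E^s\oplus E^{cu}$ and $E^{cs}\oplus E^u$, and we put $E^c=E^{cs}\cap E^{cu}$. Then~\eqref{def_ph} holds for the metric given on $E^s$, $E^c$ and $E^u$, respectively, by
$$
\sum_{n\ge0}\lambda^{-2n}|\cA^nw|^2,\qquad
\sum_{n\ge0}\mu^{-2n}|\cA^nw|^2+\sum_{n\ge1}\lambda^{2n}|\cA^{-n}w|^2,\qquad
\sum_{n\ge0}\mu^{2n}|\cA^{-n}w|^2,
$$
and hence for any nearby smooth metric. For flows, integrals in place of the sums give the inequalities with $\lambda^t$ and $\mu^t$, $t\ge 1$, which are used in~\cite{G,GRH}.

Thus (b) and (c) also hold for partial hyperbolicity with constants $\lambda,\mu$. By (a), partial hyperbolicity of a given type is an open condition. We call a cocycle \emph{central} if it is partially hyperbolic with $E^s=E^u=0$. Isometric cocycles are central.

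If $N$ is an $su$-submanifold, then
$$
TN=E^s\oplus(E^c\cap TN)\oplus E^u\quad\text{and}\quad\nu=E^c/(E^c\cap TN).
$$
Hence \emph{$f_N$ is partially hyperbolic of the same type as $f$, and $A$ is central.} This is all that we use about $su$-submanifolds.

\subsection{The slow-down in logarithmic scale}\label{sec_slow}
A \emph{local deformation} of a diffeomorphism $f$ is a smooth family $F_s$, $s\in[0,1]$, of embeddings of a neighborhood of $N$ into $M$ with $F_0=f$ and $F_s|_N=f_N$. A local deformation of a flow with generator $X$ is a smooth family of vector fields $X_s$ near $N$ with $X_0=X$ and $X_s|_N=X|_N$; then $F_s$ denotes the time-one map of $X_s$. The deformation is \emph{admissible} if the cocycle
$$
\cA(s,w)=(s,DF_s\,w)\quad\text{on}\quad[0,1]\times TM|_N
$$
is partially hyperbolic of the same type as $f$.

\begin{prop}\label{prop_real}
For every admissible local deformation and every neighborhood $U$ of $N$ there is a partially hyperbolic system $g$ of the same type as $f$ which coincides with $f$ outside $U$, and with $F_1$ (for flows, with the flow of $X_1$) near $N$. For diffeomorphisms, $g$ is isotopic to $f$ through diffeomorphisms preserving $N$.
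\end{prop}

\begin{proof}
\emph{Step 1: the construction.} We first describe the deformation by vector fields. For a flow put
$$
Y=X,\qquad W_{s,t}=X_s-X,\qquad f_*=\mathrm{id}.
$$
For a diffeomorphism let $H_s=F_s\circ f^{-1}$ and $Z_s=(\partial_sH_s)\circ H_s^{-1}$, and put
$$
Y=0,\qquad W_{s,t}=sZ_{st},\qquad f_*=f .
$$
In both cases $W_{s,t}$, $s,t\in[0,1]$, is a smooth family of vector fields near $N$ which vanish on $N$, and $W_{0,t}=0$. Let $\Phi^t_s$ be the flow from time $0$ to time $t$ of $Y+W_{s,t}$; for a diffeomorphism $\Phi_s^t=H_{st}$. Then $F_s=\Phi^1_s\circ f_*$ near $N$.

Identify a small neighborhood of $N$ with a disk bundle in $\nu$, and let $r$ be the norm in the fibers. Derivatives are computed in a fixed finite atlas, and $C$ denotes constants independent of $j$. Fix a smooth function $\theta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $j$ put
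$$
\sigma_j=\theta\Big(\frac{-\log r}{j}\Big).
$$
This extends to a smooth function on $M$, equal to $1$ on $\{r\le e^{-2j}\}$ and to $0$ outside $\{r<e^{-j}\}$. It satisfies
\begin{equation}\label{eq_sigma}
|D\sigma_j|\le\frac C{jr},\qquad|D^2\sigma_j|\le\frac C{jr^2},\qquad
|\sigma_j(p)-\sigma_j(q)|\le\frac Cj\Big|\log\frac{r(p)}{r(q)}\Big| .
\end{equation}
Define $W^j_t(p)=W_{\sigma_j(p),t}(p)$, extended by zero to $M$. Since $|W_{s,t}|+|\partial_sW_{s,t}|\le Cr$, these vector fields have the following properties, and we will use no others.
\begin{enumerate}
\item[(W1)] $W_t^j=0$ outside $\{r<e^{-j}\}$, and $W^j_t=W_{1,t}$ on $\{r\le e^{-2j}\}$.
\item[(W2)] $|W^j_t|\le Cr$.
\item[(W3)] $|DW^j_t(p)-(DW_{s,t})(p)|\le C/j$ for $s=\sigma_j(p)$.
\end{enumerate}
Let $\Psi^t_j$ be the flow of $Y+W^j_t$ on $M$, and let $g_j=\Psi^1_j\circ f_*$. In the flow case $W^j_t$ does not depend on $t$, and $g_j$ is the time-one map of $X+W^j$. By (W1), for large $j$ the system $g_j$ coincides with $f$ outside $U$ and with $F_1$ near $N$. For diffeomorphisms, $\Psi_j^t\circ f$ is the required isotopy.

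\smallskip
\emph{Step 2: the limit of the derivatives.} We claim that if $p_j\to p\in N$ and $\sigma_j(p_j)\to s$ along a subsequence, then along this subsequence
\begin{equation}\label{eq_limit}
g_j(p_j)\to f(p),\qquad\sigma_j(g_j(p_j))\to s,\qquad Dg_j(p_j)\to DF_s(p).
\end{equation}
Put $\gamma_j(t)=\Psi^t_j(f_*p_j)$ and $\gamma(t)=\Phi_s^t(f_*p)\in N$ for $t\in[0,1]$. By (W1) and (W2), $W^j_t\to0$ uniformly, so $\gamma_j\to\gamma$ uniformly. Since $Y$ is tangent to $N$, (W2) gives $|(Y+W^j_t)(r^2)|\le Cr^2$. The map $f_*$ also changes $r$ by a bounded factor near $N$. Therefore
$$
C^{-1}r(p_j)\le r(\gamma_j(t))\le Cr(p_j).
$$
By~\eqref{eq_sigma}, $\sigma_j(\gamma_j(t))\to s$ uniformly in $t$. (If $p_j\in N$, then $\sigma_j=1$ along $\gamma_j$.) Now (W3) gives
$$
D(Y+W^j_t)(\gamma_j(t))\to D(Y+W_{s,t})(\gamma(t))
$$
uniformly in $t$. These are the coefficients of the variational equations along $\gamma_j$ and $\gamma$. Hence $D\Psi^1_j(f_*p_j)\to D\Phi_s^1(f_*p)$, which proves~\eqref{eq_limit}.

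\smallskip
\emph{Step 3: partial hyperbolicity.} Let $\kappa\in\{\lambda,\mu\}$. Choose a Lyapunov form $Q^f$ for $\kappa^{-1}Df$ on $TM$, and a Lyapunov form $(Q_s)_{s\in[0,1]}$ for $\kappa^{-1}\cA$. There is $\eta>0$ such that $Q^f|_N$ is a Lyapunov form for $\kappa^{-1}DF_s|_N$ whenever $s\le\eta$. Replace $Q_s$ by $\chi(s)Q^f|_N+(1-\chi(s))Q_s$, where $\chi\colon[0,1]\to[0,1]$ is continuous, supported in $[0,\eta]$, and $\chi(0)=1$. The new family is still a Lyapunov form, because $\cA$ preserves $s$, and now $Q_0=Q^f|_N$. By Lemma~\ref{lem_forms}(a), every $Q_s$ is non-degenerate with the signature of $Q^f$.

By the Tietze theorem, extend $Q_s$ to a continuous family of forms $Q_{s,p}$ on $T_pM$, $(s,p)\in[0,1]\times M$, with $Q_{0,p}=Q^f_p$ for all $p$. Put
$$
Q^j_p=Q_{\sigma_j(p),\,p}.
$$
This form equals $Q^f$ outside $\{r<e^{-j}\}$. So for large $j$ it is everywhere non-degenerate with the signature of $Q^f$.

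We claim that $Q^j$ is a Lyapunov form for $\kappa^{-1}Dg_j$ when $j$ is large. Otherwise, along a subsequence, there are unit vectors $w_j\in T_{p_j}M$ with
$$
Q^j(\kappa^{-1}Dg_j\,w_j)\le Q^j(w_j),\qquad w_j\to w\in T_pM,\qquad\sigma_j(p_j)\to s .
$$
If $p\notin N$, then for large $j$ we have $g_j=f$ near $p_j$, and $\sigma_j$ vanishes at $p_j$ and $f(p_j)$. In the limit, $Q^f(\kappa^{-1}Df\,w)\le Q^f(w)$. If $p\in N$, then~\eqref{eq_limit} gives $Q_s(\kappa^{-1}DF_s\,w)\le Q_s(w)$. Both are impossible.

By Lemma~\ref{lem_forms}(a), for large $j$ the cocycles $\lambda^{-1}Dg_j$ and $\mu^{-1}Dg_j$ are hyperbolic with the same ranks as for $f$. We take $g=g_j$.
\end{proof}

\subsection{The path to an isometry}\label{sec_path}
We prove Theorem~\ref{thm_nf}. Identify a neighborhood of $N$ with a neighborhood of the zero section of $\nu$, by a map which induces the identity on $\nu$. We construct a local deformation from $f$ to $L$ in three stages. Each stage is reparametrized to be stationary near its ends, so that the concatenation is smooth.

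The subbundle $[0,1]\times TN$ is invariant under $\cA$, and on it $\cA$ is given by $Df_N$, which has the type of $f$. By Lemma~\ref{lem_forms}(b),(c), the deformation is admissible as soon as the family of normal derivatives in each stage is a central cocycle.

\smallskip
\emph{Stage 1: linearization.} Let $\delta_\tau(y,v)=(y,\tau v)$, and consider $\delta_\tau^{-1}\circ f\circ\delta_\tau$ as $\tau$ decreases from $1$ to $0$. In bundle charts $f=(f_1,f_2)$ with $f_2(y,0)=0$, and this map is
$$
(y,v)\mapsto\big(f_1(y,\tau v),\ \tau^{-1}f_2(y,\tau v)\big).
$$
It extends smoothly to $\tau=0$, where it equals $A$. All these maps restrict to $f_N$ and have normal derivative $A$, which is central. By compactness they are embeddings of a common neighborhood of $N$. For a flow we use the vector fields $\delta_\tau^*X$. They end at the linear vector field $V$ on $\nu$ which generates the normal derivative $A^t$.

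\smallskip
\emph{Stage 2: slowing down to an isometry.} Let $f$ be a diffeomorphism. Choose a smooth metric $h_0$ on $\nu$ with $\lambda|v|<|Av|<\mu|v|$ for $v\neq0$. Write the polar decomposition $A=OK$, where $O$ is an $h_0$-isometry covering $f_N$ and $K$ is a field of positive symmetric operators. The eigenvalues of $K$ lie in $(\lambda,\mu)$. Since $\lambda<1<\mu$, so do those of $K^{1-s}$. Hence
\begin{equation}\label{eq_polar}
OK^{1-s},\qquad s\in[0,1],
\end{equation}
is a central family joining $A$ to $O$.

Now let $f$ be a flow. For a linear vector field $V'$ on $\nu$ covering $X|_N$ and a metric $h'$, define the field of $h'$-symmetric operators $S(V',h')$ by
$$
V'\big(h'(v,v)\big)=2h'\big(S(V',h')v,v\big).
$$
If its eigenvalues lie in $(\log\lambda,\log\mu)$, then the time-one map of $V'$ satisfies the central inequalities in~\eqref{def_ph} with respect to $h'$. We regard fields of operators as vertical linear vector fields. Then $V'-S(V',h')$ preserves $h'$.

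Starting from any smooth metric $|\cdot|$, put $h_0(v,v)=I_+(v)+I_-(v)$, where
$$
I_+(v)=\int_0^T\mu^{-2t}|A^tv|^2dt,\qquad I_-(v)=\int_0^T\lambda^{2t}|A^{-t}v|^2dt .
$$
Differentiating along $A^t$ gives
$$
V\big(h_0(v,v)\big)=2(\log\mu)I_++2(\log\lambda)I_-+\mu^{-2T}|A^Tv|^2-\lambda^{2T}|A^{-T}v|^2 .
$$
Since $A$ is central, the last two terms are $o(1)|v|^2$ as $T\to\infty$, while $I_\pm\ge c|v|^2$ for $T\ge1$. So for large $T$ the eigenvalues of $S=S(V,h_0)$ lie in $(\log\lambda,\log\mu)$. We use the path
\begin{equation}\label{eq_polar2}
V-sS,\qquad s\in[0,1].
\end{equation}
It is central because $S(V-sS,h_0)=(1-s)S$, and it ends at a field which preserves $h_0$.

\smallskip
\emph{Stage 3: reaching the model.} Join the metric preserved by the end of Stage~2 to $h$ by a smooth path of metrics $h'_s$. Join the end of Stage~2 to $L$ by a smooth path of automorphisms covering $f_N$; this is possible by the definition of a model. For flows, use the segment $V'_s$ between the two generators. Now replace the $s$-th automorphism by its isometric factor with respect to $h'_s$ (for flows, replace $V'_s$ by $V'_s-S(V'_s,h'_s)$). The ends of the path do not change. The new family is isometric, hence central.

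\smallskip
Proposition~\ref{prop_real} now gives a system $g$ which equals $L$ on an $h$-disk bundle of some small radius $\varepsilon$. Taking $\iota=\delta_\varepsilon$ completes the proof of Theorem~\ref{thm_nf}.\qed

\subsection{Proof of partial hyperbolicity after the surgery}\label{sec_fill}
\begin{lemma}\label{lem_fill}
Let $g$ and $\iota$ be as in Theorem~\ref{thm_nf}. Suppose that $h$ comes from a $G$-structure $P$ and that $L$ is induced by a system $L_P$ of automorphisms of $P$. Then, for every filling $B$, the restriction of $g$ to $M\setminus\iota(\operatorname{int}D)$ extends to a partially hyperbolic system on $M_B$ of the same type as $f$.
\end{lemma}

\begin{proof}
On $P\times_GB$ define the system by $[p,x]\mapsto[L_Pp,x]$. On the collar this formula is $L$, which agrees with $g$. So we obtain a smooth system on $M_B$, which is the union of the compact invariant sets $M\setminus\iota(\operatorname{int}D)$ and $P\times_GB$.

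Over the first set the derivative is $Dg$. Over the second, the subbundle tangent to the $B$-fibers is invariant. The derivative is isometric on it with respect to the metric induced by a $G$-invariant metric on $B$. The quotient cocycle is the pull-back of $Df_N$, which has the type of $f$. Apply Lemma~\ref{lem_forms}(b) and then (c).
\end{proof}

To prove (i)$\Rightarrow$(ii), take any model, $G=O(k)$, the bundle $P$ of orthonormal frames, and
$$
B=\{(x,\ell)\in\R^k\times\R P^{k-1}:\ x\in\ell,\ |x|\le1\}.
$$
Then $M_B=\hat M$, and the system of Lemma~\ref{lem_fill} is $\hat g$. The isotopy from $f$ to $g$ preserves $N$, so it lifts to an isotopy from $\hat f$ to $\hat g$.

\subsection{The converse}\label{sec_conv}
Let $g$ be as in (ii). Denote its normal derivative by $A_g$, and the unstable bundles of $g$ and $\hat g$ by $E^u_g$ and $\hat E^u$. An unstable bundle consists exactly of the vectors whose $n$-th backward iterate has length $o(\mu^{-n})$. Hence $D\pi(\hat E^u)\subset E^u_g$.

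Fix $y\in N$ and a line $\ell\in\mathbb P(\nu_y)$. The kernel of $D\pi$ at $\ell$ is $T_\ell\mathbb P(\nu_y)$, and its image is the preimage $T_yN+\ell$ of $\ell$ in $T_yM$. On $\mathbb P(\nu_y)$ the map $\hat g^n$ is the projectivization of $A^n_g|_{\nu_y}$. Let $e_n\in\nu_y$ be a unit vector which is most expanded by $A_g^n$. For a unit vector $v\in\ell$, the derivative of this projective map at $\ell$ has norm at most
$$
\frac{\|A^n_g|_{\nu_y}\|}{|A^n_gv|}\le\frac1{|\langle v,e_n\rangle|}.
$$
Let $e$ be a limit point of the $e_n$. If $\ell\not\subset e^\perp$, this bound is bounded along a subsequence, so $T_\ell\mathbb P(\nu_y)\cap\hat E^u=0$. Then $D\pi$ is injective on $\hat E^u(\ell)$. Since $\hat E^u$ and $E^u_g$ have the same rank,
$$
E^u_g(y)=D\pi\big(\hat E^u(\ell)\big)\subset T_yN+\ell .
$$
As $k\ge2$, there are two distinct such lines $\ell$, and therefore $E^u_g(y)\subset T_yN$.

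The systems $f$ and $g$ agree on $N$, so the characterization of unstable vectors gives $E^u_g(y)\subset E^u(y)$. The dimensions are equal, and hence $E^u(y)\subset T_yN$. Applying the same argument to the inverse systems gives $E^s(y)\subset T_yN$. This finishes the proof of the Main Theorem.\qed

\section{Volume preserving modification}\label{sec_vol}

In~\cite{GRH} a non-degenerate volume is produced by changing the smooth structure along $N$, following Katok and Lewis~\cite{KL}. For an isometric model this is unnecessary, since any $G$-invariant volume on the filling will do. What we need is a conservative version of Theorem~\ref{thm_nf}.

\begin{prop}\label{prop_vol}
In Theorem~\ref{thm_nf} assume that $f$ preserves $m$ and $f_N$ preserves $m_N$. Then $g$ and $\iota$ can be chosen so that $g$ preserves $m$ and $\iota^*m$ is a constant multiple of $m_N\otimes\vol_h$, where $\vol_h$ is the Euclidean volume in the fibers.
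\end{prop}

The quotient $\omega=m/m_N$ is an $A$-invariant field of Lebesgue measures on the fibers of $\nu$. Put $m_\nu=m_N\otimes\omega$. An automorphism of $\nu$ covering $f_N$ preserves $m_\nu$ if and only if it preserves $\omega$.

We may assume that $\vol_h=\omega$. Indeed, let $c\colon\nu\to\nu$ be the multiplication by a positive function for which $c_*h$ has volume $\omega$. Then $(c_*h,\,cLc^{-1})$ is a model, and if $\iota$ works for it, then $\iota\circ c$ works for $(h,L)$. The proof of Theorem~\ref{thm_nf} now has to be adjusted in three places.

\subsection{The coordinates}
In the coordinates of \S\ref{sec_path} we have $m=\rho\,m_\nu$, with $\rho=1$ on $N$. Define a smooth positive function $b$ by
$$
b(y,v)^k=k\int_0^1\rho(y,\tau v)\,\tau^{k-1}d\tau .
$$
The map $(y,v)\mapsto(y,b(y,v)v)$ is a diffeomorphism near $N$, and its derivative along $N$ is the identity. Let $\cR$ be the radial vector field $(y,v)\mapsto v$. The Jacobian of this map in the fibers is
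$$
b^k+\frac1k\,\cR(b^k)=\int_0^1\frac{d}{d\tau}\big(\tau^k\rho(y,\tau v)\big)\,d\tau=\rho(y,v).
$$
After this change of coordinates, $m=m_\nu$ near $N$.

\subsection{The path}
Since $\delta_\tau^*m_\nu=\tau^km_\nu$, Stage~1 preserves $m_\nu$ as it stands.

In Stage~2 write $\vol_{h_0}=e^{ku}\omega$ with $u\colon N\to\R$, and put $h_s=e^{-2su}h_0$. Because $A$ preserves $\omega$, we have $\det K=e^{k(u\circ f_N-u)}$ for diffeomorphisms and $\operatorname{tr}S=k\,Xu$ for flows. Replace~\eqref{eq_polar} and~\eqref{eq_polar2}, respectively, by
$$
e^{s(u\circ f_N-u)}\,OK^{1-s}\qquad\text{and}\qquad V-sS+s(Xu)\,\mathrm{Id}.
$$
The Jacobian of $OK^{1-s}$ with respect to $\omega$ is $e^{-ks(u\circ f_N-u)}$, and the divergence of $V-sS$ with respect to $m_\nu$ is $-ks\,Xu$. So both new paths preserve $\omega$.

With respect to $h_s$, the first path has the singular values of $K^{1-s}$, and the second has $S(\,\cdot\,,h_s)=(1-s)S$. So they are central, and they end at isometries of $h_1$. Note that $\vol_{h_1}=\omega$.

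In Stage~3 rescale the metrics $h'_s$ so that all of them have volume $\omega$. Their isometries then preserve $\omega$. We have obtained an admissible local deformation from $f$ to $L$ which preserves $m$.

\subsection{The cut-off}
The fields $W_{s,t}$ of \S\ref{sec_slow} are now divergence free. It remains to find divergence free fields $W^j_t$ which satisfy (W1)--(W3). We treat $m$ as a differential form. If $M$ is not orientable, this form is defined up to sign over each small ball in $N$, and the sign cancels in the definition of $W^j_t$ below.

The form $i_{W_{s,t}}m$ is closed and vanishes at the points of $N$. By the homotopy formula it equals $d\beta_{s,t}$, where
$$
\beta_{s,t}=\int_0^1\delta_\tau^*\big(i_\cR\, i_{W_{s,t}}m\big)\,\frac{d\tau}\tau .
$$
Both $\cR$ and $W_{s,t}$ vanish on $N$. Hence $\beta_{s,t}$ is a smooth family of forms whose coefficients vanish to second order along $N$, and so do their derivatives in $s$. Also $\beta_{0,t}=0$. Define
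$$
\beta^j_t(p)=\beta_{\sigma_j(p),t}(p),\qquad i_{W^j_t}m=d\beta^j_t .
$$
Then $W^j_t$ is divergence free, satisfies (W1), and is independent of $t$ in the flow case. Further,
$$
d\beta^j_t=\big(d\beta_{s,t}+d\sigma_j\wedge\partial_s\beta_{s,t}\big)\big|_{s=\sigma_j}.
$$
The first term corresponds to the vector field used in \S\ref{sec_slow}, which satisfies (W2) and (W3). By~\eqref{eq_sigma}, the second term is bounded by $Cr/j$, and its derivative is bounded by
$$
C\big(|D^2\sigma_j|\,r^2+|D\sigma_j|\,r+|D\sigma_j|^2r^2\big)\le C/j .
$$
So (W2) and (W3) hold. The proof of Proposition~\ref{prop_real} applies to these fields and gives a system $g$ which preserves $m$. This proves Proposition~\ref{prop_vol}.\qed

\subsection{Proof of Addendum~\ref{add} and Corollary~\ref{cor_erg}}\label{sec_volfill}
In Lemma~\ref{lem_fill} choose a volume on $B$ which equals the Lebesgue measure near $\partial B$, and average it over $G$. Its product with $m_N$ is a volume on $P\times_GB$ which is invariant under $[p,x]\mapsto[L_Pp,x]$. By Proposition~\ref{prop_vol}, a constant multiple of it agrees with $m$ near the boundary. So the system on $M_B$ preserves a volume which equals $m$ outside $\iota(D)$. The case of the real blow-up is Addendum~\ref{add}.

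By~\cite[Theorem A$'$]{ACW}, on a closed connected manifold the space of volume preserving partially hyperbolic $C^2$ diffeomorphisms contains a $C^1$-open and dense set of Bernoulli diffeomorphisms. For $\hat M$ this space contains $\hat g$ (or its time-one map), so it is not empty. Corollary~\ref{cor_erg} follows.\qed

\begin{remark}\label{rem_vol}
Suppose that $f$ preserves $m$ and is locally fiberwise, so that $A$ is a constant matrix. The quotient $m_N$ of $m|_N$ by the Lebesgue measure of $\R^k$ satisfies $f_N^*m_N=|\det A|^{-1}m_N$. Comparing total masses gives $|\det A|=1$, so $m_N$ is invariant. In general, an invariant volume on $N$ is necessary for the conclusion of Proposition~\ref{prop_vol}: if $g$ preserves $m$ and its normal derivative is an isometry, then $f_N$ preserves the quotient of $m$ by the normal Euclidean volume.
\end{remark}

\section{Other surgeries}

\subsection{Proof of Theorem~\ref{thm_fill}}
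Let $h$ be the metric defined by $P$. For a diffeomorphism, the hypothesis provides a model induced by an automorphism of $P$. For a flow, choose a principal connection on $P$. The horizontal lift of $X|_N$ generates a flow of automorphisms of $P$, and this flow induces a model. Now apply Theorem~\ref{thm_nf} and Lemma~\ref{lem_fill}. In the conservative case use Proposition~\ref{prop_vol} and \S\ref{sec_volfill}.\qed

\subsection{Proof of Theorem~\ref{thm_sum}}
Fix a metric $h$ on $\nu$, with unit sphere bundle $\Sigma$. Reparametrize the given paths so that they are stationary near $s=0$ and $s=1$. For diffeomorphisms, let $L_s$ be the isometric factors of the given automorphisms. For flows, let $L_s$ be parallel transport along $\psi_s$ with respect to a fixed metric connection. Then $(h,L_i)$ is a model for $f_i$, $i=0,1$, and Theorem~\ref{thm_nf} gives $g_i$ and $\iota_i$.

We realize $M_0\#_NM_1$ as the union of the two manifolds $M_i\setminus\iota_i(\operatorname{int}D)$ and the neck $\Sigma\times[0,1]$. The smooth structure comes from identifying $(w,s)$ with $\iota_0((1-s)w)$ for $s$ near $0$, and with $\iota_1(sw)$ for $s$ near $1$. On the neck put
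$$
(w,s)\mapsto(L_sw,s).
$$
This agrees with $g_0$ and $g_1$ near the two ends, so we obtain a smooth system with three compact invariant pieces.

Over the neck the derivative preserves the filtration
$$
\{\text{vectors tangent to the fibers of }\Sigma\to N\}\subset T\Sigma\subset T(\Sigma\times[0,1]).
$$
On the successive quotients it is an isometry, the pull-back of $D\psi_s$, and the identity. By openness, $[0,1]$ is covered by finitely many closed intervals over which the family $D\psi_s$ is a partially hyperbolic cocycle of the given type. Lemma~\ref{lem_forms}(b),(c) now shows that the system is partially hyperbolic of this type on the neck, and then on $M_0\#_NM_1$.

In the conservative case let $m_s$ be the $\psi_s$-invariant volumes, and choose $g_i,\iota_i$ by Proposition~\ref{prop_vol} with $m_N=m_i$. For any smooth function $a>0$, the volume $m_s\otimes\vol_{S^{k-1}}\otimes a(s)\,ds$ on the neck is invariant. It matches the given volumes on $M_0$ and $M_1$ if $a$ is a suitable multiple of $(1-s)^{k-1}$ near $0$ and of $s^{k-1}$ near $1$.\qed

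\section{The examples}

\subsection{Proof of Corollary~\ref{cor_geod}}
Let $\K$ denote the complex numbers or the quaternions, and normalize the curvature of $M$ to lie in $[-4,-1]$. Along a geodesic $\gamma$ the sectional curvature of the plane spanned by $\dot\gamma$ and $w$ is $-4$ for $w\in(\operatorname{Im}\K)\dot\gamma$, and $-1$ for $w\perp\K\dot\gamma$. These two parallel subbundles are the eigenspaces of the Jacobi operator on $\dot\gamma^\perp$. So the normal Jacobi fields are spanned by the fields $e^{\pm2t}w(t)$ and $e^{\pm t}w(t)$, with $w$ parallel in the first and in the second subbundle, respectively.

Thus the geodesic flow is partially hyperbolic with $\lambda=e^{-3/2}$ and $\mu=e^{3/2}$, and $E^s$, $E^u$ correspond to the fields $e^{-2t}w(t)$, $e^{2t}w(t)$. If $\gamma\subset N$, these fields are tangent to $N$. Hence $T^1N$ is an $su$-submanifold of $T^1M$. Both geodesic flows preserve their Liouville volumes.

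Now take a $C^2$-close metric for which $N$ is totally geodesic, and identify the unit tangent bundles by rescaling. The new geodesic flows on $T^1M$ and $T^1N$ are $C^1$-close to the old ones, so they are partially hyperbolic of the same type. The stable and unstable bundles of the flow on $T^1N$ are contained in those of the flow on $T^1M$, and they have the same ranks. So $T^1N$ is again an $su$-submanifold.

Let $\xi$ be the normal bundle of $N$ in $M$. Splitting $T(T^1M)$ into horizontal and vertical parts shows that the normal bundle of $T^1N$ is the pull-back of $\xi\oplus\xi$. It has the complex structure $(v_1,v_2)\mapsto(-v_2,v_1)$. Theorem~\ref{thm_fill} applies with $G=O(k)$ and with $G=U(k/2)$, taking for $B$ the real and the complex blow-up of the disk.\qed

\subsection{Proof of Corollary~\ref{cor_curve}}
The bundle $\xi\oplus\xi$ over the surface $N_i$ is orientable, has rank $4n-4\ge4$, and has $w_2=2w_2(\xi)+w_1(\xi)^2=0$. It is therefore trivial, and so is the normal bundle of $T^1N_i$. Statement (2) follows from Theorem~\ref{thm_fill} with $G$ trivial.

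For (1), identify $N_0$ with $N_1$ by a diffeomorphism. The two induced metrics have curvature $-4$. They are joined by a smooth path of metrics of curvature $-4$, obtained by uniformizing the segment between them. Identify all the unit tangent bundles by rescaling. The geodesic flows form a smooth path of partially hyperbolic flows of type $(e^{-3/2},e^{3/2},1,1)$, and they preserve a smooth family of Liouville volumes. Theorem~\ref{thm_sum} applies.\qed

\subsection{An example with discrete time}
Consider the Borel--Smale Anosov automorphism of a six-dimensional nilmanifold~\cite{S}, in the form described in~\cite[\S4.2]{G}. The nilmanifold is a principal $\mathbb T^2$-bundle over $\mathbb T^4$. For some $\alpha>1$, the eigenvalues have moduli $\alpha^{\pm1}$ on the base and $\alpha^{\pm2}$ on the fiber. With $\mu=\lambda^{-1}=\alpha^{3/2}$, the fiber through the identity coset is an $su$-submanifold.

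The domination inequality of~\cite{G} fails for this automorphism, which is why it is perturbed there, and the resulting diffeomorphism of the blow-up is not claimed to preserve a non-degenerate volume. The results of~\cite{GRH} do not apply to diffeomorphisms. The automorphism and its restriction to the fiber preserve the Haar volumes, so Addendum~\ref{add} and Corollary~\ref{cor_erg} apply directly. They give volume preserving, and stably ergodic, partially hyperbolic diffeomorphisms of the blow-up.

\begin{thebibliography}{GRH19}

\bibitem[AK10]{AK} Arone, G., Kankaanrinta, M. {\it On the functoriality of the blow-up construction.} Bull. Belg. Math. Soc. Simon Stevin 17 (2010), 821--832.

\bibitem[ACW21]{ACW} Avila, A., Crovisier, S., Wilkinson, A. {\it $C^1$ density of stable ergodicity.} Adv. Math. 379 (2021); arXiv:1709.04983.

\bibitem[BDP03]{BDP} Bonatti, C., D\'iaz, L. J., Pujals, E. R. {\it A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources.} Ann. of Math. 158 (2003), 355--418.

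\bibitem[F71]{F} Franks, J. {\it Necessary conditions for stability of diffeomorphisms.} Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem[Go18]{G} Gogolev, A. {\it Surgery for partially hyperbolic dynamical systems I. Blow-ups of invariant submanifolds.} Geom. Topol. 22 (2018), 2219--2252; arXiv:1609.05925.

\bibitem[GRH19]{GRH} Gogolev, A., Rodriguez Hertz, F. {\it Surgery for partially hyperbolic dynamical systems II. Blow-up of a complex curve.} arXiv:1912.12695.

\bibitem[Gou16]{Gou} Gourmelon, N. {\it A Franks' lemma that preserves invariant manifolds.} Ergodic Theory Dynam. Systems 36 (2016); arXiv:0912.1121.

\bibitem[KL96]{KL} Katok, A., Lewis, J. {\it Global rigidity results for lattice actions on tori and new examples of volume-preserving actions.} Israel J. Math. 93 (1996), 253--280.

\bibitem[L80]{L} Lewowicz, J. {\it Lyapunov functions and topological stability.} J. Differential Equations 38 (1980), 192--209.

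\bibitem[S67]{S} Smale, S. {\it Differentiable dynamical systems.} Bull. Amer. Math. Soc. 73 (1967), 747--817.

\end{thebibliography}
\end{document}
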